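\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cHH}{\mathcal{HH}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\coSpec}{coSpec}
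\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Acyclic torsors and elliptic Hochschild homology]{Acyclic torsors on cubic curves and elliptic Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Scherotzke--Sibilla--Tomasini comparing the two definitions of elliptic Hochschild homology. A cubic curve over any commutative ring carries a canonical torsor under the Cartier dual of its formal group. One short exact sequence shows that this torsor has the coherent cohomology of a point. The comparison follows by descent, for smooth and singular cubics at once, with no Fourier--Mukai theory. We also give short proofs of their duality for formal groups and of their description of the fibres of TMF-Hochschild homology.
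\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moulinos, Robalo and To\"en \cite{MRT} attach to a one-dimensional formal group a twisted circle, and with it a variant of the Hochschild homology of affine schemes; see also \cite{Mou}. For the formal group of an elliptic curve $E$ there is a second candidate, due to Sibilla and Tomasini \cite{ST}, in which $E$ itself plays the part of the circle. Scherotzke, Sibilla and Tomasini \cite{SST} showed that the two give the same theory. Their proof composes two symmetric monoidal Fourier--Mukai equivalences: one for formal groups, which they establish, and one for elliptic curves over a ring, due to Lurie \cite{Ell1}. They treat the nodal and cuspidal cubics separately, by pushout arguments.

Several other works bear on these results. Arinkin and Mundinger \cite{AM} construct Fourier--Mukai transforms for a large class of Cartier dual pairs over Noetherian rings, using ind-coherent sheaves. Bouaziz and Khan \cite{BK} obtain the comparison over connective $\mathbb{E}_\infty$-rings, inside a theory of loop spaces built on convolution categories, Fourier--Mukai transforms and Tannaka duality. Forero-Pulido and Tomasini \cite{FPT} treat singular cubics and quotient stacks in characteristic zero, again through pushouts. Affinizations of curves and abelian varieties are studied by Mondal and Reinecke \cite{MR}, and duals of formal groups are studied from the viewpoint of affine stacks by Mathew and Mondal \cite{MM}.

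The purpose of this note is to give an elementary proof of the comparison. To recognize a topological space as a $K(\pi,1)$ one exhibits a contractible $\pi$-cover, and we do the same for a cubic curve. Abel's theorem produces the cover, the Riemann--Roch theorem shows that it is acyclic, and flat descent finishes the proof. The argument needs no equivalence of categories, no theory of coaffine stacks, and no distinction between smooth and singular curves. Its ingredients have classical antecedents, which are credited in Remarks \ref{rem:creditA} and \ref{rem:creditB}.

\subsection*{Our results}
Let $R$ be any commutative ring. For a commutative one-dimensional formal group $\bG$ over $R$, with Cartier dual $\bG^\vee$, and an affine derived scheme $X$ over $R$, put
\[
S^1_\bG:=B\bG^\vee,\qquad \HH^\bG_*(X):=\cO(\Map(S^1_\bG,X)).
\]
The three theorems below contain Theorems A, B and C of \cite{SST}. No result of that paper is used in the proofs.

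\begin{introthm}\label{thmA}
Let $\bG$ be a commutative formal group with underlying formal scheme $\Spf R[[t]]$. There is a symmetric monoidal equivalence
\[
\QCoh(\bG)^\star\simeq\QCoh(S^1_\bG)^\otimes
\]
between convolution and tensor product. Moreover, if $\cO_e$ is the skyscraper sheaf at the identity, then $S^1_\bG\simeq\coSpec\Hom_{\QCoh(\bG)}(\cO_e,\cO_e)$.
\end{introthm}

The main result is the comparison. Its proof, in Section \ref{sec:torsor}, is independent of Theorem \ref{thmA}.

\begin{introthm}\label{thmB}
Let $C$ be a cubic curve over $R$, for instance an elliptic curve, and let $\widehat C$ be its formal group. There is a canonical morphism $C\to S^1_{\widehat C}$ which induces, for every affine derived scheme $X$, a natural equivalence
\[
\HH^{\widehat C}_*(X)\simeq\cO(\Map(C,X)).
\]
For the nodal cubic $\cN$ and the cuspidal cubic $\cC$ there are natural equivalences
\[
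\HH_*(X)\simeq\HH_*^{\widehat{\bG}_m}(X)\simeq\cO(\Map(\cN,X)),\qquad
\HH_*^{\widehat{\bG}_a}(X)\simeq\cO(\Map(\cC,X)).
\]
\end{introthm}

The case of an arbitrary cubic, whose fibres may have different types, is conjectured in \cite[\S3]{SST}. Here it costs nothing extra. It gives all the fibres of the global theories, whose definition is recalled in Section \ref{sec:tmf}.

\begin{introthm}\label{thmC}
The fibre of $\cHH_*^{\mathrm{TMF}}(X)$, $\cHH_*^{\mathrm{Tmf}}(X)$ or $\cHH_*^{\mathrm{tmf}}(X)$ at an $R$-point $C$ of the relevant moduli stack is $\HH_*^{\widehat C}(X)$. In particular it is $\HH_*^{\widehat E}(X)$ at an elliptic curve $E$, it is $\HH_*^{\widehat{\bG}_m}(X)$ at $\cN$, and it is $\HH_*^{\widehat{\bG}_a}(X)$ at $\cC$.
\end{introthm}

\subsection{Further questions}
Section 3 of \cite{SST} also conjectures a monoidal Fourier--Mukai equivalence for singular cubics, as a route to the general case of Theorem \ref{thmB}. Our argument bypasses that equivalence and does not prove it. We also keep to affine targets, as \cite{SST} does. For quotient stacks the formal group no longer determines the theory; see \cite{BK,FPT}.

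\section{Comparison}

\subsection{Formal groups and their distributions}\label{sec:dist}

Products and mapping stacks are taken over $R$, and stacks are taken in the fpqc topology. As in \cite{SST}, affine derived schemes are spectra of connective $\mathbb{E}_\infty$-$R$-algebras. We write $\cO(Y)$ for derived global functions. Thus for $X=\Spec A$ and a connective $R$-algebra $S$,
\begin{equation}\label{eq:points}
\Map(Y,X)(S)=\Map_{\CAlg_R}\bigl(A,\cO(Y\times\Spec S)\bigr).
\end{equation}
For a coconnective $\mathbb{E}_\infty$-$R$-algebra $K$, the stack $\coSpec K$ sends a discrete $R$-algebra $S$ to $\Map_{\CAlg_R}(K,S)$. The affinization of $Y$ is $\Aff(Y)=\coSpec\cO(Y)$. Classical stacks are viewed as derived stacks by left Kan extension.

Let $\bG$ be a commutative formal group which is isomorphic to $\Spf R[[t]]$ Zariski locally on $R$. Let $I$ be the ideal of the identity $e$, and let $G_n\subset\bG$ be the finite locally free subscheme defined by $I^n$. The \emph{distributions} on $\bG$ are
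\[
D:=\bigcup_{n\geq1} D_n,\qquad D_n:=\Hom_R(\cO(G_n),R).
\]
They form a Hopf algebra, whose product is dual to the group law. The Cartier dual
\[
H:=\bG^\vee=\Spec D
\]
is a flat affine group scheme. Its points over a discrete ring $S$ are the characters $\bG_S\to\bG_{m,S}$.

Functions on $\bG$ act on $D$ by $(f\delta)(g)=\delta(fg)$. Suppose that $\bG$ has a coordinate $t$, that is, $\bG=\Spf R[[t]]$ with $I=(t)$. Then $D$ has a basis $\delta_0=1,\delta_1,\delta_2,\dots$ dual to the powers of $t$, and $t\delta_0=0$, $t\delta_{i+1}=\delta_i$. Hence $D_n$ is free of rank one over $\cO(G_n)$, and the sequence
\begin{equation}\label{eq:key}
0\longrightarrow R\longrightarrow D\stackrel{t}{\longrightarrow}D\longrightarrow0
\end{equation}
is exact. Both Theorem \ref{thmA} and Theorem \ref{thmB} will be reduced to \eqref{eq:key}.

\subsection{Duality for formal groups}\label{sec:duality}

In this subsection $\bG$ has a coordinate $t$ and group law $F$. The category $\QCoh(\bG)=\lim_n\Mod_{R[t]/t^n}$ consists of the $t$-complete objects of $\Mod_{R[t]}$. We use its standard description, via local cohomology \cite[Theorem 2.1]{DG}, as the full subcategory of objects $M$ with $M[t^{-1}]=0$. In these terms convolution, the pushforward of $M\boxtimes N$ along the group law, is
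\[
M\star N=M\otimes_RN,\qquad t\text{ acting as }F(t\otimes1,1\otimes t).
\]
It is $R$-linear, it preserves colimits in each variable, and its unit is $\cO_e=R[t]/t$.

A $D$-comodule is the same as a discrete $R$-module with a locally nilpotent operator $t$. The coaction is $v\mapsto\sum_it^iv\otimes\delta_i$, so a character $\chi\in H(S)\subset S[[t]]^\times$ acts as $\chi(t)$. The invariants are $\ker t$, and $D$ is the regular representation. Since $\chi(F(t_1,t_2))=\chi(t_1)\chi(t_2)$, the convolution of $R$-flat modules is their tensor product as representations. So the ordinary category of $R$-flat representations of $H$ is a symmetric monoidal subcategory of both $\QCoh(\bG)^\star$ and $\QCoh(BH)^\otimes$. The sequence \eqref{eq:key} lies in it, and each $D_{n+1}/D_n$ is the trivial representation $R$.

We use the following form of Morita theory \cite[Proposition 7.1.2.7]{HA}. Let $\mathcal T$ be a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable, and write $\Gamma=\Hom(\mathbf 1,-)$. If the unit $\mathbf 1$ is a compact generator, then $\Gamma\colon\mathcal T\to\Mod_{\Gamma(\mathbf 1)}$ is a symmetric monoidal equivalence.

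\begin{lemma}\label{lem:gen}
The unit is a compact generator of $\QCoh(\bG)^\star$ and of $\QCoh(BH)^\otimes$.
\end{lemma}

\begin{proof}
In $\QCoh(\bG)$ we have $\Gamma(M)=\fib(t\colon M\to M)$. This functor preserves colimits, and if $\Gamma(M)=0$ then $M=M[t^{-1}]=0$.

The atlas $u\colon\Spec R\to BH$ is affine and $u_*\cO=D$. For $M\in\QCoh(BH)$ the projection formula therefore gives $\Gamma(M\otimes D)\simeq u^*M$. Tensoring \eqref{eq:key} with $M$ yields a natural fibre sequence $\Gamma(M)\to u^*M\to u^*M$, so $\Gamma$ preserves colimits. If $\Gamma(M)=0$, then $\Gamma(M\otimes D_n)=0$ for all $n$ by induction. Hence $u^*M=\colim_n\Gamma(M\otimes D_n)=0$, and $M=0$ by descent.
\end{proof}

\begin{proposition}\label{prop:duality}
There is an equivalence of $\mathbb{E}_\infty$-$R$-algebras
\[
\Hom_{\QCoh(\bG)}(\cO_e,\cO_e)\simeq\cO(BH),
\]
and hence a symmetric monoidal equivalence $\QCoh(\bG)^\star\simeq\QCoh(BH)^\otimes$.
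\end{proposition}

\begin{proof}
Let $H$ act diagonally on the \v Cech nerve $H^{\bullet+1}$ of $H\to\Spec R$. The quotient $H^{\bullet+1}/H$ is the bar construction $H^\bullet$. Taking functions gives an augmented cosimplicial commutative algebra
\[
\cO_e\longrightarrow\cO(H^{\bullet+1})
\]
in flat representations, and so in $\QCoh(\bG)^\star$. It is a limit diagram of $R$-modules, because the identity of $H$ splits it. It remains a limit diagram after we apply the lax symmetric monoidal functor $\Gamma=\fib(t)$.

As a representation, $\cO(H^{n+1})$ is $D\otimes_R\cO(H^{n+1}/H)$, with $t$ acting on the first factor only. By \eqref{eq:key}, $\Gamma(\cO(H^{n+1}))$ is discrete, so it is the ring of invariants $\cO(H^{n+1}/H)$. Discrete algebras form an ordinary category, so this identifies the cosimplicial $\mathbb{E}_\infty$-algebra $\Gamma(\cO(H^{\bullet+1}))$ with $\cO(H^\bullet)$. Therefore
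\[
\Gamma(\cO_e)\simeq\Tot\cO(H^\bullet)=\cO(BH).
\]
By Lemma \ref{lem:gen} and Morita theory, both categories are the category of modules over this algebra.
\end{proof}

The next statement completes the proof of Theorem \ref{thmA}.

\begin{corollary}\label{cor:coaffine}
The map $BH\to\Aff(BH)$ is an equivalence. Consequently
\[
S^1_\bG\simeq\coSpec\Hom_{\QCoh(\bG)}(\cO_e,\cO_e).
\]
\end{corollary}

\begin{proof}
Put $K=\cO(BH)$, and let $v\colon\Spec R\to\coSpec K$ be the image of the atlas $u$. The symmetric monoidal equivalence $\Gamma\colon\QCoh(BH)\to\Mod_K$ sends the algebra $D$ to $R$. So the natural map
\[
R^{\otimes_K(n+1)}\longrightarrow\Gamma(D^{\otimes(n+1)})=\cO(H^n)
\]
is an equivalence. That is, $u$ and $v$ have the same \v Cech nerve.

It remains to see that $v$ is an fpqc cover. Given $K\to S$ with $S$ discrete, the algebra $S\otimes_KR=\colim_nS\otimes_K\Gamma(D_n)$ has an exhaustive filtration whose graded pieces are all $S$. It is therefore discrete and free of infinite rank over $S$, hence faithfully flat. Its spectrum is the base change of $v$ to $\Spec S$.
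\end{proof}

\begin{remark}\label{rem:creditA}
Two-term resolutions like \eqref{eq:key} are used to prove compact generation, for particular formal groups, by Bhatt and Lurie \cite[\S3.5]{BL} and by Bhatt \cite[\S2.4]{Bh}. The proof of Lemma \ref{lem:gen} follows their pattern. Coaffineness of classifying stacks of this kind is known \cite{MRT,MM}, and proving it by faithful flatness over a coconnective algebra is in the spirit of \cite{MM}.
\end{remark}

\subsection{An acyclic torsor on a cubic curve}\label{sec:torsor}

We now prove Theorem \ref{thmB}, using only Section \ref{sec:dist}. Call a stack $P$ \emph{acyclic} if $S\to\cO(P\times\Spec S)$ is an equivalence for every connective $R$-algebra $S$. For a quasi-compact separated scheme it suffices, by base change, to check $S=R$.

\begin{lemma}\label{lem:acyclic}
Let $P\to Y$ be an $H$-torsor with $P$ acyclic. Then its classifying map $Y\to BH$ induces equivalences $\cO(BH)\simeq\cO(Y)$ and $\Map(BH,X)\simeq\Map(Y,X)$ for every affine derived scheme $X$.
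\end{lemma}

\begin{proof}
The classifying map is the realization of the projection $P\times H^\bullet\to H^\bullet$. Each $H^n\times\Spec S$ is affine, so acyclicity gives
\[
\cO(H^n\times\Spec S)\simeq\cO(P\times H^n\times\Spec S).
\]
Totalize and apply \eqref{eq:points}.
\end{proof}

A \emph{cubic curve} is a proper, flat, finitely presented morphism $p\colon C\to\Spec R$ whose geometric fibres are integral curves of arithmetic genus one, together with a section $e$ of the smooth locus $C^{\mathrm{sm}}$. We need two classical facts, valid over every discrete $R$-algebra $S$; see \cite[\S\S2.1--2.2]{KM} and \cite[II.2]{DR}.
\begin{itemize}
\item \emph{Riemann--Roch.} The section $1$ gives an equivalence $S\simeq R\Gamma(C_S,\cO(e))$. In particular $H^0(C_S,\cO)=S$.
\item \emph{Abel's theorem.} The map $a\mapsto\cO(a-e)$ identifies $C^{\mathrm{sm}}(S)$ with the degree zero subgroup of $\Pic(C_S)/\Pic(S)$. This is the definition of the group law on $C^{\mathrm{sm}}$.
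\end{itemize}
From now on $\bG=\widehat C$ is the completion of $C^{\mathrm{sm}}$ along $e$, and $G_n$, $D$, $H$ are as in Section \ref{sec:dist}.

For $a\in\bG(S)$ consider the line bundle
\[
L_a:=\cO(a-e)\otimes p^*e^*\cO(e-a)
\]
on $C_S$. It is trivialized along $e$, and $L_e=\cO$. Since $H^0(C_S,\cO)=S$, a line bundle trivialized along $e$ has no automorphisms other than the identity. Abel's theorem therefore gives \emph{unique} isomorphisms
\begin{equation}\label{eq:abel}
L_a\otimes L_b\cong L_{a+b}
\end{equation}
respecting the trivializations. By uniqueness they are associative, commutative, unital and compatible with base change.

\begin{definition}
Let $x\in C(S)$. A \emph{multiplicative trivialization} at $x$ is a family of generators $\sigma_a\in x^*L_a$, given naturally for all $S$-algebras $S'$ and all $a\in\bG(S')$, such that $\sigma_a\otimes\sigma_b=\sigma_{a+b}$ under \eqref{eq:abel}. Let $P\to C$ be the functor of pairs $(x,\sigma)$.
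\end{definition}

Let $\cL_n$ be the bundle $L_a$ on $C\times G_n$ attached to the tautological point $a\in\bG(G_n)$, and let $q\colon C\times G_n\to C$ be the projection. Define
\[
\cA_n:=\mathcal{H}om_{\cO_C}(q_*\cL_n,\cO_C),\qquad \cA:=\colim_n\cA_n,
\]
where the transition maps are dual to restriction.

\begin{proposition}\label{prop:torsor}
The sheaf $\cA$ is a commutative $\cO_C$-algebra, and $P=\Spec_C\cA$ is an $H$-torsor over $C$.
\end{proposition}

\begin{proof}
Pullback along the addition $G_n\times G_k\to G_{n+k-1}$, followed by \eqref{eq:abel}, is a map $q_*\cL_{n+k-1}\to q_*\cL_n\otimes q_*\cL_k$. The duals of these maps make $\cA$ a commutative algebra with unit $\cA_1=\cO_C$.

Because $\bG=\colim G_n$, a linear map $x^*\cA\to S$ is the same as a natural family of sections $\sigma_a\in x^*L_a$. It is an algebra map exactly when $\sigma_e=1$ and $\sigma_a\otimes\sigma_b=\sigma_{a+b}$. In that case each $\sigma_a$ is a generator, with inverse $\sigma_{-a}$. Thus $P=\Spec_C\cA$.

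Two multiplicative trivializations differ by a unique character of $\bG_S$, so $H\times P\cong P\times_CP$. Finally, $\cA_1=\cO_C$ and each $\cA_{n+1}/\cA_n$ is a line bundle, namely the dual of $\cO_C\otimes_RI^n/I^{n+1}$. Hence $P\to C$ is faithfully flat.
\end{proof}

\begin{proposition}\label{prop:acyclic}
The scheme $P$ is acyclic.
\end{proposition}

\begin{proof}
We must show that the unit $R\to R\Gamma(C,\cA)$ is an equivalence. This is Zariski local on $R$, so we may choose a coordinate $t$ on $\bG$. The line bundles $e^*\cO(e-a)$ on the schemes $G_n$ can be trivialized compatibly, by lifting the canonical trivialization on $G_1$ step by step. So $\cL_n^{-1}\cong\cO(e-a)$, compatibly in $n$. By the tensor--Hom adjunction,
\[
\cA_n\cong q_*\cO(e-a)\otimes_{\cO(G_n)}D_n .
\]
On $C\times G_n$ the section $a$ is a Cartier divisor, and we have the exact sequence
\[
0\longrightarrow\cO(e-a)\longrightarrow\cO(e)\longrightarrow\cO(e)|_a\longrightarrow0 .
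\]
Push it forward along the finite map $q$, tensor with the free $\cO(G_n)$-module $D_n$, and take the union over $n$. We obtain an exact sequence
\begin{equation}\label{eq:main}
0\longrightarrow\cA\longrightarrow\cO(e)\otimes_RD\longrightarrow\cO(e)\otimes_{\cO_C}D\longrightarrow0 .
\end{equation}
In the last term $D$ is an $\cO_C$-module supported along $e$, and the surjection is the natural one.

By Riemann--Roch, the middle term has cohomology $1\otimes D$, in degree zero. The last term is a union of sheaves on the affine schemes $G_n$, where $t^{-1}$ generates $\cO(e)$. So its cohomology is $t^{-1}\otimes D$, also in degree zero. The map between the two sends $1\otimes\delta$ to $t^{-1}\otimes t\delta$. Therefore, by \eqref{eq:key},
\[
R\Gamma(C,\cA)=\fib\bigl(D\stackrel{t}{\longrightarrow}D\bigr)=R\,\delta_0 .
\]
The generator $1\otimes\delta_0$ is the unit of $\cA$.
\end{proof}

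\begin{corollary}\label{cor:comparison}
The torsor $P$ defines a morphism $C\to S^1_{\widehat C}$, compatible with base change and with isomorphisms of cubic curves. For every affine derived scheme $X$ it induces equivalences
\[
\Map(S^1_{\widehat C},X)\simeq\Map(C,X),\qquad \HH_*^{\widehat C}(X)\simeq\cO(\Map(C,X)).
\]
\end{corollary}

\begin{proof}
The definition of $P$ involves no choices. Apply Lemma \ref{lem:acyclic} and Propositions \ref{prop:torsor} and \ref{prop:acyclic}.
\end{proof}

To finish the proof of Theorem \ref{thmB} we identify the theories attached to the two standard singular cubics. Let $z$ be the coordinate on $\mathbb P^1_R$. The nodal cubic $\cN$ is obtained by gluing $0$ to $\infty$, with $e=1$. The cuspidal cubic $\cC$ is obtained by collapsing the first-order neighbourhood of $\infty$, with $e=0$.

\begin{proposition}\label{prop:singular}
We have $\widehat\cN=\widehat{\bG}_m$ and $\widehat\cC=\widehat{\bG}_a$. Moreover, there is a natural equivalence $\HH_*^{\widehat{\bG}_m}(X)\simeq\HH_*(X)$ for affine $X$.
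\end{proposition}

\begin{proof}
Consider the rational functions
\[
\frac{(z-a)(z-b)}{(z-1)(z-ab)}\qquad\text{and}\qquad\frac{(z-a)(z-b)}{z(z-a-b)} .
\]
The first takes the value $1$ at both $0$ and $\infty$, and the second is $1+O(z^{-2})$ at $\infty$. So they descend to $\cN$ and $\cC$, as units near the singular point. Their divisors show that the group laws are $ab$ and $a+b$.

Now take $\bG=\widehat{\bG}_m$ and $t=z-1$. The character $1+t\in H(R)$ defines a homomorphism $\bZ\to H$, and so an $H$-torsor $[H/\bZ]$ over the circle $S^1=B\bZ$. Translation by this character acts on $D=\cO(H)$ as $1+t$. Hence, by \eqref{eq:key},
\[
\cO([H/\bZ]\times\Spec S)=\fib(t\colon D\otimes_RS\to D\otimes_RS)=S .
\]
Lemma \ref{lem:acyclic} gives $\Map(BH,X)\simeq\Map(S^1,X)=X\times_{X\times X}X$, whose algebra of functions is $\HH_*(X)$.
\end{proof}

\begin{remark}
Combining the two subsections gives $\Aff(C)\simeq S^1_{\widehat C}$ for every cubic. Indeed $\cO(C)\simeq\cO(BH)$ by Lemma \ref{lem:acyclic}, and $BH\simeq\Aff(BH)$ by Corollary \ref{cor:coaffine}. That corollary needs no global coordinate, since the cobar complex $\cO(H^\bullet)$ commutes with localization on $R$.
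\end{remark}

\begin{remark}\label{rem:creditB}
Forming a torsor from the splittings of an extension by $\bG_m$ is classical for finite flat group schemes \cite{Wat}. On an elliptic curve over a field, the $\cA_n$ are Atiyah's unipotent bundles \cite{At}, and $P$ is the universal unipotent cover; compare \cite{MR}. For abelian schemes the duals of the $\cA_n$ make up the completed Poincar\'e bundle. Its comultiplication and its cohomology appear in work on the polylogarithm \cite{Sch,Spr,KS}, and Proposition \ref{prop:acyclic} is a dual form of the vanishing used there. The sequence \eqref{eq:main} is the one that defines the spherical twist by $\cO_C$ \cite{SeT}, applied to the single sheaf $D$. The point of this note is that computing this one twist already proves the comparison.
\end{remark}

\section{Hochschild homology over the moduli of cubics}\label{sec:tmf}

Let $\cM$ be the moduli stack over $R$ of elliptic curves, of cubics with at worst nodal fibres, or of all cubics. Let $\mathcal U\to\cM$ be the universal curve. For an affine derived scheme $X$ consider
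\[
\pi\colon\Map^0_{/\cM}(\mathcal U,X\times\cM)\longrightarrow\cM ,
\]
where $\Map^0$ is the smallest open and closed substack of the mapping stack containing the constant maps. Following \cite[\S3]{SST}, the sheaf $\pi_*\cO$ is denoted by $\cHH_*^{\mathrm{TMF}}(X)$, $\cHH_*^{\mathrm{Tmf}}(X)$ and $\cHH_*^{\mathrm{tmf}}(X)$ in the three cases.

\begin{lemma}\label{lem:affine}
For a cubic curve $C$ and $X=\Spec A$, the stack $\Map(C,X)$ is an affine derived scheme and equals $\Map^0(C,X)$.
\end{lemma}

\begin{proof}
Put $K=\cO(C)$. Riemann--Roch and the sequence $0\to\cO\to\cO(e)\to\cO(e)|_e\to0$ give $K\simeq R\oplus e^*\cO(e)[-1]$ as a module. So $K$ is perfect, and its dual $K^*$ is connective. By \eqref{eq:points},
\[
\Map(C,X)(S)=\Map_{\CAlg_R}(A,K\otimes_RS).
\]
If $A=\Sym(M)$ is free on a connective module, this functor is corepresented by the connective algebra $\Sym(M\otimes_RK^*)$. Every $A$ is a colimit of such free algebras, and a limit of affine derived schemes is affine. This proves the first claim.

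For discrete $S$ the connective cover of $K\otimes_RS$ is $S$. Hence the inclusion of constant maps $X\to\Map(C,X)$ is an isomorphism on classical truncations, which proves the second claim.
\end{proof}

In particular, it makes no difference in Theorem \ref{thmB} whether one uses $\Map$ or, as in \cite{ST}, $\Map^0$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Lemma \ref{lem:affine} over an affine atlas of $\cM$. It shows that the source of $\pi$ is the full mapping stack, and that $\pi$ is affine. So $\pi_*\cO$ commutes with arbitrary base change, and its fibre at $C$ is $\cO(\Map(C,X))$. Corollary \ref{cor:comparison} identifies this with $\HH_*^{\widehat C}(X)$, and Proposition \ref{prop:singular} gives the nodal and cuspidal cases. The same argument applies to points of $\cM$ over any discrete $R$-algebra, after base change of $X$.
\end{proof}

\begin{thebibliography}{MRT}

\bibitem[AM]{AM} D.~Arinkin and J.~Mundinger, \emph{Cartier duality via Mittag-Leffler modules}, arXiv:2512.13856.

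\bibitem[At]{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton, 2022.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BK]{BK} E.~Bouaziz and A.~A.~Khan, \emph{Equivariant elliptic cohomology via loop spaces}, arXiv:2611.05707.

\bibitem[DR]{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[DG]{DG} W.~G.~Dwyer and J.~P.~C.~Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

\bibitem[FPT]{FPT} C.~Forero-Pulido and P.~Tomasini, \emph{Equivariant TMF-Hochschild homology}, arXiv:2612.15074.

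\bibitem[KM]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. \textbf{108}, Princeton University Press, 1985.

\bibitem[KS]{KS} G.~Kings and J.~Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, arXiv:1912.03657.

\bibitem[Lu1]{Ell1} J.~Lurie, \emph{Elliptic cohomology I: Spectral abelian varieties}, preprint.

\bibitem[Lu2]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MM]{MM} A.~Mathew and S.~Mondal, \emph{Affine stacks and derived rings}, preprint.

\bibitem[MR]{MR} S.~Mondal and E.~Reinecke, \emph{Unipotent homotopy theory of schemes}, arXiv:2302.10703.

\bibitem[Mo]{Mou} T.~Moulinos, \emph{Filtered formal groups, Cartier duality, and derived algebraic geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Art.~2.

\bibitem[MRT]{MRT} T.~Moulinos, M.~Robalo and B.~To\"en, \emph{A universal Hochschild--Kostant--Rosenberg theorem}, Geom. Topol. \textbf{26} (2022), 777--874.

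\bibitem[Sch]{Sch} R.~Scheider, \emph{The de Rham realization of the elliptic polylogarithm in families}, arXiv:1408.3819.

\bibitem[SST]{SST} S.~Scherotzke, N.~Sibilla and P.~Tomasini, \emph{Fourier--Mukai equivalences for formal groups and elliptic Hochschild homology}, arXiv:2505.00172.

\bibitem[SeT]{SeT} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[ST]{ST} N.~Sibilla and P.~Tomasini, \emph{Equivariant elliptic cohomology and mapping stacks I}, preprint, 2023.

\bibitem[Spr]{Spr} J.~Sprang, \emph{Eisenstein--Kronecker series via the Poincar\'e bundle}, arXiv:1801.05677.

\bibitem[Wa]{Wat} W.~C.~Waterhouse, \emph{Principal homogeneous spaces and group scheme extensions}, Trans. Amer. Math. Soc. \textbf{153} (1971), 181--189.

\end{thebibliography}

\end{document}
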